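\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Poles and \L ojasiewicz exponents]{The poles of an Archimedean zeta function bound the \L ojasiewicz exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f:U\rightarrow K^{l}$ be an analytic mapping over $K=\R$ or $\C$. Near a zero of $\f$, the poles of its local zeta function lie in finitely many arithmetic progressions. Let $D$ be the number of progressions that really contain poles, each counted with the largest order of its poles. A log-principalization bounds $D$ from above, but many of its candidate poles cancel. We prove a lower bound that needs no hypothesis on $\f$: the inequalities
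\[
\bigl\Vert\nabla\Vert\f\Vert\bigr\Vert\geq c\,\Vert\f\Vert^{1-1/D},\qquad
\Vert\f(x)\Vert\geq c\,\dist\bigl(x,\f^{-1}(0)\bigr)^{D}
\]
hold locally. We also prove that the distribution $\Vert\f\Vert^{s}$ has H\"older--Zygmund regularity $D\re(s)$ for $\re(s)<0$. All three exponents are sharp. For $K=\C$ we decide from a log-principalization which non-integral progressions contain poles, and we show that the \L ojasiewicz exponent of a polynomial ideal is at most the degree of its Bernstein--Sato polynomial.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be $\R$ or $\C$, let $U\subset K^{n}$ be open, and let $\f=(f_{1},\ldots,f_{l}):U\rightarrow K^{l}$ be $K$-analytic. For $\Phi\in C_{0}^{\infty}(U)$ and $\re(s)>0$ one considers the local zeta function
\[
Z_{\Phi}(s,\f)=\int_{U\smallsetminus\f^{-1}(0)}\Phi(x)\,|\f(x)|_{K}^{s}\,|dx|.
\]
For $l=1$ it was continued meromorphically to $\C$ by Bernstein and Gel'fand \cite{BG} and by Atiyah \cite{At}. For arbitrary $l$, Le\'on-Cardenal, Veys and Z\'u\~niga-Galindo \cite{LVZ} read off a list of candidate poles from a log-principalization. For real non-degenerate mappings they shortened the list, as Denef and Sargos \cite{DS} had done for functions. These results show that whole progressions of candidates can cancel. It is then natural to ask how many progressions must survive, and what the actual poles say about $\f$.

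Much is known for one holomorphic function. Barlet \cite{Ba} proved that every monodromy eigenvalue produces poles. Davis, L\H{o}rincz and Yang \cite{DLY} identified the largest non-trivial pole, and L\H{o}rincz and Yang \cite{LY} determined all but finitely many poles with their orders. Over $\R$ there are further cancellations. Even the existence of a non-trivial term in the asymptotic expansions at an isolated real singularity was a conjecture of Palamodov, settled by Jeddi \cite{Je}.

Here we bound the number of actual poles from below, for every mapping and over both fields. Let $D$ be the number of series of poles near a zero of $\f$, counted with their orders, see Definition \ref{defD}. It depends only on the ideal $\mathcal{I}_{\f}=(f_{1},\ldots,f_{l})$, although the individual poles do not, see Proposition \ref{invariance} and Example \ref{generators}. Our main result, Theorem \ref{main}, says that \L ojasiewicz's gradient inequality holds with exponent $1-1/D$, and his distance inequality with exponent $D$. The same number controls the regularity of the distribution $\Vert\f\Vert^{s}$, see Theorem \ref{regularity}. For $K=\C$, Theorem \ref{criterion} tells exactly which non-integral series in the list of \cite{LVZ} contain poles. Corollary \ref{bfunction} bounds the \L ojasiewicz exponent and the multiplicity of a subscheme in terms of the degree of its Bernstein--Sato polynomial.

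The two inequalities, with unspecified exponents, are due to \L ojasiewicz \cite{Lo}. A resolution of singularities gives exponents in terms of its numerical data, that is, in terms of the \emph{candidate} poles, see e.g. \cite{Fe}. We know of no earlier bound in terms of the poles that survive. The proof does not examine the cancellations at all. We multiply $Z_{\Phi}$ by $D$ sine factors to make it entire, and we estimate the product on band-limited test functions by a Phragm\'en--Lindel\"of argument, in the spirit of Carlson's theorem, using Ehrenpreis' cut-off functions. For this reason, when $K=\R$ we learn how many series must occur, but not which ones. Our method says nothing about $p$-adic zeta functions.

\section{Series of Poles for Analytic Mappings}

\subsection{Notation}

We write $\Vert\cdot\Vert$ for the Euclidean norm, so that $|a|_{\R}=\Vert a\Vert$ and $|a|_{\C}=\Vert a\Vert^{2}$. Gradients are taken with respect to the underlying real coordinates. We assume that $U$ is connected and $\f\not\equiv0$, and we fix a point $p$ of $Y:=\f^{-1}(0)$. The letters $c,C$ denote positive constants that may change from line to line.

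\subsection{Log-principalization}

\begin{theorem}[\cite{Hi}, see also {\cite[Theorem 1]{LVZ}}]\label{hironaka}
After shrinking $U$ around a given compact set, there is a proper $K$-analytic map $h:X\rightarrow U$ from a manifold, which is an isomorphism over $U\smallsetminus Y$, with the following property. The set $h^{-1}(Y)$ is a finite union of smooth hypersurfaces $E_{i}$, $i\in T$, with attached positive integers $N_{i},v_{i}$. Around a point lying exactly on $E_{1},\ldots,E_{r}$ there are coordinates $y$ in which $E_{i}=\{y_{i}=0\}$ and
\begin{equation}\label{local}
\f\circ h=\widetilde{\f}(y)\prod_{i=1}^{r}y_{i}^{N_{i}},\qquad
h^{\ast}dx=\eta(y)\prod_{i=1}^{r}y_{i}^{v_{i}-1}\,dy,
\end{equation}
where the analytic mapping $\widetilde{\f}$ and the analytic function $\eta$ vanish nowhere.
\end{theorem}

It follows that $\Phi\mapsto Z_{\Phi}(s,\f)$ is a meromorphic family of distributions, with poles of order at most $n$ in $\bigcup_{i}-(v_{i}+\mathbb{N})/N_{i}$, see \cite[Theorem 2]{LVZ}. By \eqref{local}, the map $[\f\circ h]$ to projective space extends analytically to all of $X$. We put
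\[
\nu:=(h,[\f\circ h]):X\longrightarrow U\times\PP^{l-1}(K).
\]

\subsection{The number of series}

Set $e=2$ if $K=\R$ and $e=1$ if $K=\C$, so that $|\f|_{K}^{e}=\Vert\f\Vert^{2}$ is smooth. Let $V$ be a relatively compact open subset of $U$. Let $m_{V}(s_{0})\geq0$ be the largest order of $s_{0}$ as a pole of $Z_{\Phi}(s,\f)$, for $\Phi\in C_{0}^{\infty}(V)$. Replacing $\Phi$ by $\Vert\f\Vert^{2}\Phi$ shows that $m_{V}(s_{0}-e)\geq m_{V}(s_{0})$. Thus the poles come in arithmetic progressions of difference $e$, which we call \emph{series}.

\begin{definition}\label{defD}
For a class $a\in\R/e\Z$ put $m_{V}^{\infty}(a)=\max_{s_{0}\in a}m_{V}(s_{0})$. The \emph{number of series of poles} on $V$, and at $p$, are the integers
\[
D_{V}(\f)=\sum_{a\in\R/e\Z}m_{V}^{\infty}(a),\qquad D_{p}(\f)=\min_{V\ni p}D_{V}(\f).
\]
\end{definition}

Equivalently, the interval $[-R,0]$ contains $D_{V}(\f)R/e+O(1)$ poles, counted with their orders.

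\begin{remark}\label{realification}
A holomorphic $\f$ can be regarded as a real mapping $\f_{\R}$ with values in $\R^{2l}$. Then $Z_{\Phi}(s,\f)=Z_{\Phi}(2s,\f_{\R})$, and hence $D_{V}(\f)=D_{V}(\f_{\R})$. So it suffices to prove Proposition \ref{invariance} and Theorems \ref{main} and \ref{regularity} for $K=\R$.
\end{remark}

\begin{proposition}\label{invariance}
The number $D_{p}(\f)$ depends only on the germ at $p$ of the ideal $\mathcal{I}_{\f}$.
\end{proposition}

\begin{proof}
Take $K=\R$. For $\Psi\in C_{0}^{\infty}(V\times\PP^{l-1}(\R))$ put
\[
Z_{\Psi}(s)=\int\Psi(x,[\f(x)])\,\Vert\f(x)\Vert^{s}\,|dx|.
\]
Since $\Psi\circ\nu$ is a test function on $X$, this is a meromorphic family of distributions in $\Psi$. The functions $\Psi=\Phi(x)w^{\alpha}/\Vert w\Vert^{|\alpha|}$ with $|\alpha|$ even span a dense subspace, and for them $Z_{\Psi}(s)=Z_{\Phi\f^{\alpha}}(s-|\alpha|,\f)$. Hence every $Z_{\Psi}$ has order at most $m_{V}^{\infty}(s_{0})$ at a real point $s_{0}$.

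Let $\f^{\prime}$ generate the same ideal. For $V$ small we have $\f^{\prime}=A\f$ and $\f=B\f^{\prime}$ with analytic matrices $A,B$. The function
\[
u(x,[w])=\bigl(\Vert Aw\Vert^{2}+\Vert w-BAw\Vert^{2}\bigr)/\Vert w\Vert^{2}
\]
is smooth and positive, and $\Vert\f^{\prime}\Vert^{2}=u(x,[\f])\Vert\f\Vert^{2}$. Taking the holomorphic family of test functions $\Psi=\Phi u^{s/2}$, we see that $Z_{\Phi}(s,\f^{\prime})$ has order at most $m_{V}^{\infty}(s_{0})$ at $s_{0}$. So $D_{V}(\f^{\prime})\leq D_{V}(\f)$, and equality holds by symmetry.
\end{proof}

\begin{example}\label{generators}
The set of poles itself depends on the generators. Take $K=\C$ and $\f=(x^{3},y^{4},xy^{3},\sqrt{\kappa}\,x^{2}y^{2})$ with $\kappa>0$; the ideal is independent of $\kappa$. Substitute $|x|^{2}=t^{4}u$ and $|y|^{2}=t^{3}v$, with $u^{3}+v^{4}=1$, and average over the arguments of $x$ and $y$. We get
\[
Z_{\Phi}(s,\f)=\iint t^{12s+6}\bigl(1+tuv^{3}+\kappa t^{2}u^{2}v^{2}\bigr)^{s}\bigl(\Phi(0)+O(t^{3})\bigr)\,dt\,d\mu,
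\]
where $t$ runs over a bounded interval and $\mu$ is a measure with positive bounded density on the arc. So the residue at $s=-3/4$ equals
\[
\frac{\Phi(0)}{12}\int\Bigl(\frac{21}{32}u^{2}v^{6}-\frac{3}{4}\kappa u^{2}v^{2}\Bigr)d\mu .
\]
Thus $-3/4$ is a pole for all values of $\kappa>0$ except one.
\end{example}

\section{Poles and \L ojasiewicz Inequalities}

We state the two main results here. They are proved in Section \ref{proofs}.

\begin{theorem}\label{main}
Let $\f$ be a $K$-analytic mapping, $K=\R$ or $\C$, let $p\in Y$, and put $D=D_{p}(\f)$. Then $D\geq1$, and there are a neighborhood $W$ of $p$ and a constant $c>0$ such that

\noindent(1) $\bigl\Vert\nabla\Vert\f\Vert(x)\bigr\Vert\geq c\,\Vert\f(x)\Vert^{1-1/D}$ for all $x\in W\smallsetminus Y$;

\noindent(2) $\Vert\f(x)\Vert\geq c\,\dist(x,Y)^{D}$ for all $x\in W$.
\end{theorem}

For $K=\R$, both the poles and the zero set in this statement are the real ones.

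Let $d$ be the real dimension of $K^{n}$. Fix a Schwartz function $\varphi$ on $\R^{d}$ such that
\begin{equation}\label{phi}
\int\varphi(z)e^{i\xi\cdot z}\,dz=
\begin{cases}
1 & \text{if }\Vert\xi\Vert\leq1,\\
0 & \text{if }\Vert\xi\Vert\geq2,
\end{cases}
\end{equation}
and put $\varphi_{\lambda}(z)=\lambda^{d}\varphi(\lambda z)$. Recall that, for $\rho>0$, a tempered distribution $u$ lies in the H\"older--Zygmund space $C_{\ast}^{-\rho}$ if $\sup|u\ast\varphi_{\lambda}|\leq C\lambda^{\rho}$ for all $\lambda\geq1$.

\begin{theorem}\label{regularity}
Let $V$ be a relatively compact open subset of $U$ that meets $Y$, and put $D=D_{V}(\f)$. Let $\re(s_{0})=-\sigma<0$. Let $u$ be the value at $s_{0}$ of the family of distributions $\Vert\f\Vert^{s}$ on $V$, or its leading Laurent coefficient if $s_{0}$ is a pole. Then $\psi u\in C_{\ast}^{-D\sigma}$ for every $\psi\in C_{0}^{\infty}(V)$.
\end{theorem}

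\begin{example}
(1) Let $K=\R$ and $f=\prod x_{i}^{N_{i}}$. The order of $s_{0}$ as a pole is the number of $i$ such that $N_{i}s_{0}$ is a negative odd integer, so $D_{0}(f)=\sum N_{i}$. As $f$ is homogeneous of this degree, the exponents in Theorem \ref{main}(1) and in Theorem \ref{regularity} cannot be improved.

\noindent(2) Let $K=\R$ and $\f=(x,y^{k})$. The poles are simple, at $-(k+1+2j)/k$ for $j\in\mathbb{N}$, so $D_{0}(\f)=k$. On the $y$-axis both inequalities of Theorem \ref{main} are equalities up to constants.

\noindent(3) The number $D$ can exceed the \L ojasiewicz exponent. For $K=\C$ and $\f=(x^{a},y^{b})$ with $a,b$ coprime, they are $ab$ and $\max(a,b)$.
\end{example}

By the implicit function theorem, there are coordinates $(x^{\prime},x^{\prime\prime})$ centered at $p$ such that $\mathcal{I}_{\f}$ is generated by $x^{\prime}$ and by the components of a mapping $\boldsymbol{g}(x^{\prime\prime})$ that vanishes to order at least two.

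\begin{corollary}\label{smooth}
If $\boldsymbol{g}\not\equiv0$ vanishes to order exactly $k$, then $D_{p}(\f)\geq k$. Hence $D_{p}(\f)=1$ if and only if $\mathcal{I}_{\f}$ is generated at $p$ by part of a system of coordinates.
\end{corollary}

\begin{proof}
By Proposition \ref{invariance} we may take $\f=(x^{\prime},\boldsymbol{g})$. At the point $(0,tz)$, with $z$ general and $t>0$ small, we have $\Vert\f\Vert\geq ct^{k}$ and $\Vert\nabla\Vert\f\Vert\Vert\leq Ct^{k-1}$. Theorem \ref{main}(1) gives $k-1\leq k(1-1/D)$, that is, $k\leq D$. If $\boldsymbol{g}\equiv0$, then $\Vert x^{\prime}\Vert^{s}$ has a single series of simple poles.
\end{proof}

\section{Monomial Integrals and Cut-off Functions}

In this section and the next one, $K=\R$. Our first aim is a bound for $Z_{\Phi}(s,\f)$ whose constants grow at most exponentially with $|s|$.

\subsection{Norms on jets}

For an integer $k\geq1$ and a function $\theta$ that is smooth near a compact set $L\subset\R^{n}$, put
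\[
\cN_{k}(\theta)=\sup_{x\in L}\sum_{|\alpha|\leq k}\frac{|\partial^{\alpha}\theta(x)|}{\alpha!}.
\]
If $\theta$ has compact support and $L$ is not specified, we take $L$ to be the support. By Leibniz's rule, $\cN_{k}(\theta_{1}\theta_{2})\leq\cN_{k}(\theta_{1})\,\cN_{k}(\theta_{2})$.

\begin{lemma}\label{norms}
The following statements hold with constants independent of $k$, $\theta$ and $s$.

\noindent(1) If $\gamma$ is a mapping analytic near $L$, then $\cN_{k}(\theta\circ\gamma)\leq C^{k}\cN_{k}(\theta)$, the last norm being taken on $\gamma(L)$.

\noindent(2) If $\varepsilon>0$ is analytic near $L$, then $\cN_{k}(\varepsilon^{s})\leq e^{C(k+|s|)}$.

\noindent(3) If $L^{\prime}$ is a compact neighborhood of $L$, there is a smooth function $\chi$ supported in $L^{\prime}$, with $0\leq\chi\leq1$ and $\chi=1$ on $L$, such that $|\partial^{\alpha}\chi|\leq(Ck)^{|\alpha|}$ for $|\alpha|\leq k$. In particular $\cN_{k}(\chi)\leq e^{nCk}$.
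\end{lemma}

\begin{proof}
For $0<\rho\leq1$, the norm $\sum|c_{\alpha}|\rho^{|\alpha|}$ on Taylor series is submultiplicative. It is at least $\rho^{k}\sum_{|\alpha|\leq k}|c_{\alpha}|$.

For (1), choose $\rho$ so small that, at every $x\in L$, each component of $\gamma-\gamma(x)$ has norm at most $1$. Substituting these series in the Taylor polynomial of $\theta$ gives (1) with $C=1/\rho$.

For (2), choose $\rho$ so that the norm of $\log\varepsilon$ is bounded on $L$, and exponentiate.

Part (3) is Ehrenpreis' construction, see \cite[\S1.4]{Ho}. Convolve the characteristic function of the $\epsilon$-neighborhood of $L$ with $k$ mollifiers of radius $\epsilon/k$, and put each derivative on a different mollifier.
\end{proof}

\subsection{Monomial integrals}

\begin{lemma}\label{monomial}
Let $0\leq r\leq n$, let $N_{i},v_{i}$ be positive integers for $i\leq r$, and let $N$ be a common multiple of the $N_{i}$. For $\theta\in C_{0}^{\infty}((-1,1)^{n})$, let $J(s)$ be the meromorphic continuation of
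\[
\int\theta(y)\prod_{i=1}^{r}|y_{i}|^{N_{i}s+v_{i}-1}\,|dy|.
\]
If $\dist(s,\frac{1}{N}\Z)\geq\frac{1}{2N}$ and $M\geq\max(2,-N\re s)$ is an integer, then
\[
|J(s)|\leq C^{M}\cN_{nM}(\theta),
\]
where $C$ depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
It is enough to treat the integral over the positive orthant. Put $a_{i}=N_{i}s+v_{i}$. After $M$ integrations by parts in each of $y_{1},\ldots,y_{r}$, this integral becomes
\[
\pm\prod_{i=1}^{r}\frac{1}{a_{i}(a_{i}+1)\cdots(a_{i}+M-1)}\int_{[0,1]^{n}}\partial_{1}^{M}\cdots\partial_{r}^{M}\theta\,\prod_{i=1}^{r}y_{i}^{a_{i}+M-1}\,|dy|.
\]
Since $\re(a_{i})+M-1\geq0$, the last integral is at most $(M!)^{r}\cN_{nM}(\theta)$ in absolute value.

Fix $i$. At most two of the numbers $\re(a_{i})+j$, $0\leq j<M$, lie in $(-1,1)$, and for these we use $|a_{i}+j|\geq1/(2N)$. Suppose that $q$ of the others are positive and $q^{\prime}$ are negative. Their product is at least $q!\,q^{\prime}!\geq2^{-M}(M-2)!$ in absolute value. So each denominator is at least $M!/(4N^{2}M^{2}2^{M})$, and the lemma follows.
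\end{proof}

\begin{proposition}\label{apriori}
Let $Q\subset U$ be compact. There are positive integers $N,A$ and a constant $C$ such that the following assertions hold for every smooth $\Phi$ supported in $Q$.

\noindent(1) If $\dist(s,\frac{1}{N}\Z)\geq\frac{1}{2N}$ and $k\geq A\max(1,-\re s)$ is an integer, then
\[
|Z_{\Phi}(s,\f)|\leq e^{C(k+|s|)}\cN_{k}(\Phi).
\]

\noindent(2) If $\tau\geq1$, then $|Z_{\Phi}(-1+i\tau,\f)|\leq C\tau^{A}\cN_{A}(\Phi)$.
\end{proposition}

\begin{proof}
Let $N$ be a common multiple of the $N_{i}$ in Theorem \ref{hironaka}, and put $A=2nN$. Cover $h^{-1}(Q)$ by finitely many compact sets $L_{j}$, each having a compact neighborhood $L_{j}^{\prime}$ inside a chart $(-1,1)^{n}$ on which \eqref{local} holds. Let $\chi_{j}$ be given by Lemma \ref{norms}(3) for $L_{j}\subset L_{j}^{\prime}$. The functions $\psi_{j}=\chi_{j}\prod_{i<j}(1-\chi_{i})$ add up to $1$ on $h^{-1}(Q)$. The changes of coordinates are analytic near the compact sets $L_{i}^{\prime}\cap L_{j}^{\prime}$, so Lemma \ref{norms}(1) gives $\cN_{k}(\psi_{j})\leq e^{Ck}$ in the $j$-th chart.

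Now $Z_{\Phi}(s,\f)$ is a finite sum of integrals as in Lemma \ref{monomial}, with
\[
\theta=\psi_{j}\cdot(\Phi\circ h)\cdot\Vert\widetilde{\f}\Vert^{s}\cdot|\eta|.
\]
This function is entire in $s$, so the continuation is still given by the formula in the proof of that lemma. Lemma \ref{norms} gives $\cN_{k}(\theta)\leq e^{C(k+|s|)}\cN_{k}(\Phi)$, and (1) follows by taking $M=\lfloor k/n\rfloor$. For (2) take $k=A$, and note that $\cN_{A}(\Vert\widetilde{\f}\Vert^{-1+i\tau})\leq C\tau^{A}$ on $L_{j}^{\prime}$.
\end{proof}

\section{Band-Limited Test Functions}\label{proofs}

The constants in Proposition \ref{apriori} depend on the log-principalization, and so on all the candidate poles. We now obtain an estimate whose exponent depends only on the actual poles. Throughout we write $s=-\sigma+i\tau$.

\subsection{An estimate on a half-disc}

\begin{lemma}\label{halfdisc}
Let $B,D\geq0$, and let $H$ be holomorphic near the half-disc $|s|\leq R$, $\sigma\geq0$. Suppose that $|H(i\tau)|\leq e^{\pi D|\tau|/2}$ on its diameter and $|H|\leq e^{BR}$ on its arc. Then, for $\sigma\geq0$ and $0<|s|\leq R/2$,
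\[
|H(s)|\leq e^{\pi D|\tau|/2}\,e^{2B\sigma}\,(R/|s|)^{D\sigma}.
\]
\end{lemma}

\begin{proof}
Put $w=-s/R=x+iy$, so that $x\geq0$ and $|w|\leq1$. Consider the harmonic functions
\[
g(w)=-\re(w\log w)=x\log\frac{1}{|w|}+y\arg w,
\]
\[
\omega(w)=\frac{2}{\pi}\arg\frac{1+iw}{1-iw}=\frac{2}{\pi}\arctan\frac{2x}{1-|w|^{2}}.
\]
The function $g$ is non-negative and continuous on the closed half-disc, and it equals $\pi|y|/2$ on the diameter. The function $\omega$ is non-negative and tends to $1$ at the points of the open arc. The maximum principle for subharmonic functions therefore gives
\[
\log|H|\leq R\,(Dg+B\omega).
\]
It remains to note that $y\arg w\leq\pi|y|/2$, and that $\omega(w)\leq2x$ for $|w|\leq1/2$.
\end{proof}

\subsection{The main estimate}

Fix a relatively compact open set $V\subset U$ and put $D=D_{V}(\f)$. We call an entire function $S$ \emph{admissible} if $S(s)Z_{\Phi}(s,\f)$ is entire for all $\Phi\in C_{0}^{\infty}(V)$ and
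\[
|S(s)|\leq e^{\pi D|\tau|/2}\quad\text{for all }s\in\C.
\]
Choose a representative of each class $a\in\R/2\Z$. By Definition \ref{defD} and the bound $|\sin z|\leq e^{|\im z|}$, the function
\[
S_{V}(s)=\prod_{a}\Bigl(\sin\frac{\pi(s-a)}{2}\Bigr)^{m_{V}^{\infty}(a)}
\]
is admissible. Since $|\sin z|\geq\sinh|\im z|$, it also satisfies
\begin{equation}\label{lowerS}
|S_{V}(s)|\geq4^{-D}e^{\pi D|\tau|/2}\quad\text{for }|\tau|\geq1.
\end{equation}

Let $Q\subset V$ be compact, and let $Q^{\prime}\subset V$ be a compact neighborhood of $Q$. Take $N$ and $A$ from Proposition \ref{apriori}, applied to $Q^{\prime}$. For $\lambda\geq2$, let $\chi_{\lambda}$ be the cut-off function of Lemma \ref{norms}(3) for $Q\subset Q^{\prime}$ and $k=\lceil A(\lambda+1)\rceil$. For each fixed $\alpha$ we have $\partial^{\alpha}\chi_{\lambda}=O(\lambda^{|\alpha|})$ as $\lambda\rightarrow\infty$.

\begin{proposition}\label{key}
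There is a constant $C$ with the following property. Let $S$ be admissible, let $\lambda\geq2$, and let $\theta$ be a Schwartz function whose Fourier transform is supported in the ball $\Vert\xi\Vert\leq2\lambda$. Then, for $\sigma\geq0$ and $0<|s|\leq\lambda/2$,
\[
|S(s)\,Z_{\chi_{\lambda}\theta}(s,\f)|\leq\Vert\theta\Vert_{L^{1}}\;e^{\pi D|\tau|/2}\;C^{\sigma}\,(\lambda/|s|)^{D\sigma}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Vert\theta\Vert_{L^{1}}=1$. The function $H(s)=S(s)Z_{\chi_{\lambda}\theta}(s,\f)$ is entire. On the imaginary axis the zeta function is still given by its integral, so $|H(i\tau)|\leq e^{\pi D|\tau|/2}$.

Fourier inversion gives $|\partial^{\alpha}\theta|\leq C\lambda^{n}(2\lambda)^{|\alpha|}$ for all $\alpha$. Hence $\cN_{k}(\theta)\leq C\lambda^{n}e^{2n\lambda}$ on $Q^{\prime}$, and so $\cN_{k}(\chi_{\lambda}\theta)\leq e^{C\lambda}$. Choose $R\in\lbrack\lambda,\lambda+1]$ with $NR\in\frac{1}{2}+\Z$. The circle $|s|=R$ has distance at least $1/(2N)$ from $\frac{1}{N}\Z$. By Proposition \ref{apriori}(1), we have $|H|\leq e^{BR}$ on this circle, with $B$ independent of $S$, $\lambda$ and $\theta$. Now apply Lemma \ref{halfdisc} and use $R\leq2\lambda$.
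\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Remark \ref{realification} we may take $K=\R$. Choose $V\ni p$ with $D_{V}(\f)=D$, and let $Q\subset V$ be a closed ball centered at $p$. Put $F=\Vert\f\Vert$. Fix an interior point $x_{0}$ of $Q$ with $F(x_{0})>0$, and set
\[
\kappa=\max\Bigl(4,\frac{\Vert\nabla F(x_{0})\Vert}{F(x_{0})}\Bigr).
\]
Near $x_{0}$ the function $F^{i\tau}$ oscillates with frequency at most about $\kappa\tau$. We test it against an approximate identity of that bandwidth.

For $\tau\geq1$ put $s=-1+i\tau$, $\lambda=\kappa\tau$ and $\theta(x)=\varphi_{\lambda}(x-x_{0})$. Then $2\leq\lambda/|s|\leq\kappa$. Proposition \ref{key} with $S=S_{V}$, together with \eqref{lowerS}, gives
\begin{equation}\label{upper}
|Z_{\chi_{\lambda}\theta}(s,\f)|\leq C\kappa^{D},
\end{equation}
where $C$ depends neither on $x_{0}$ nor on $\tau$.

We let $\tau\rightarrow\infty$ with $x_{0}$ fixed. Choose a smooth function $\psi$ with compact support in the interior of $Q\smallsetminus Y$ and equal to $1$ near $x_{0}$. Then $\chi_{\lambda}-\psi$ vanishes on a fixed neighborhood of $x_{0}$, and $\varphi$ is a Schwartz function. So $\cN_{A}((\chi_{\lambda}-\psi)\theta)$ decreases faster than any power of $\tau$. By Proposition \ref{apriori}(2),
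\[
Z_{(\chi_{\lambda}-\psi)\theta}(s,\f)\longrightarrow0.
\]
The remaining term is an ordinary integral. Substituting $x=x_{0}+z/\lambda$, we get
\[
F(x_{0})^{-i\tau}Z_{\psi\theta}(s,\f)=\int\frac{\psi}{F}\Bigl(x_{0}+\frac{z}{\lambda}\Bigr)\left(\frac{F(x_{0}+z/\lambda)}{F(x_{0})}\right)^{i\tau}\varphi(z)\,dz .
\]
By dominated convergence this tends to
\[
\frac{1}{F(x_{0})}\int e^{i\xi\cdot z}\varphi(z)\,dz,\qquad\text{where }\xi=\frac{\nabla F(x_{0})}{\kappa F(x_{0})}.
\]
Since $\Vert\xi\Vert\leq1$, the limit is $1/F(x_{0})$ by \eqref{phi}. Comparing with \eqref{upper}, we obtain
\[
\frac{1}{F(x_{0})}\leq C\max\Bigl(4,\frac{\Vert\nabla F(x_{0})\Vert}{F(x_{0})}\Bigr)^{D}.
\]
The left-hand side tends to infinity as $x_{0}\rightarrow p$. Hence $D\geq1$, and for $x_{0}$ near $p$ the maximum is attained by its second entry. This proves (1).

The deduction of (2) is standard. By (1), the continuous function $G=F^{1/D}$ satisfies $\Vert\nabla G\Vert\geq c$ on $Q_{0}\smallsetminus Y$, for some closed ball $Q_{0}$ centered at $p$. Given $x$, let $y$ minimize $G(y)+\frac{c}{2}\Vert y-x\Vert$ on $Q_{0}$. Then $\Vert y-x\Vert\leq2G(x)/c$, so $y$ is an interior point of $Q_{0}$ if $x$ is close to $p$. If $y\notin Y$, minimality would give $\Vert\nabla G(y)\Vert\leq c/2$. Thus $y\in Y$, and $\dist(x,Y)\leq2G(x)/c$. \qed

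\subsection{Proof of Theorem \ref{regularity}}

Again we take $K=\R$. Divide $S_{V}$ by a power of $s-s_{0}$, so that the quotient vanishes at $s_{0}$ to order exactly $m_{V}(s_{0})$. A small constant multiple $S$ of this quotient is admissible. The value of $S(s)\Vert\f\Vert^{s}$ at $s_{0}$ is a non-zero multiple of $u$.

Let $Q$ be the support of $\psi$. For $x\in\R^{n}$ put $\theta=\varphi_{\lambda}(x-\cdot)$, and put $\psi_{\lambda}=\psi\ast\varphi_{\lambda}$. Then
\[
\bigl((\psi u)\ast\varphi_{\lambda}\bigr)(x)=u(\psi\theta)=u(\chi_{2\lambda}\psi_{\lambda}\theta)+u\bigl(\chi_{2\lambda}(\psi-\psi_{\lambda})\theta\bigr).
\]
By \eqref{phi}, each derivative of $\psi-\psi_{\lambda}$ decreases uniformly faster than any power of $\lambda$. Since $u$ has finite order on $Q^{\prime}$, the last term is bounded uniformly in $x$ as $\lambda\rightarrow\infty$.

The function $\psi_{\lambda}\theta$ has bounded $L^{1}$ norm, and its Fourier transform is supported in the ball $\Vert\xi\Vert\leq4\lambda$. Proposition \ref{key}, applied with $2\lambda$ and $s=s_{0}$, shows that the first term is $O(\lambda^{D\sigma})$ uniformly in $x$. For bounded $\lambda$ there is nothing to prove, because $\psi u$ has compact support. \qed

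\section{The Complex Case}

From now on $K=\C$. Following Musta\c{t}\u{a} \cite{Mu}, we compare $\f$ with the single function
\[
g(x,y)=y\cdot\f(x)=y_{1}f_{1}(x)+\cdots+y_{l}f_{l}(x).
\]
Let $d\mu$ be the invariant probability measure on the unit sphere of $\C^{l}$. For $w\in\C^{l}$ and $\re(s)>0$ we have
\begin{equation}\label{sphere}
\int|y\cdot w|^{2s}\,d\mu(y)=\gamma(s)\,\Vert w\Vert^{2s},\qquad\gamma(s)=\frac{(l-1)!}{(s+1)\cdots(s+l-1)}.
\end{equation}

\subsection{The series that occur}

Put $E_{i}^{\circ}=E_{i}\smallsetminus\bigcup_{j\neq i}E_{j}$, and let $\chi$ now denote the Euler characteristic. For $\alpha\in\mathbb{Q}$ and $(x,w)\in U\times\PP^{l-1}(\C)$ put
\[
\epsilon_{\alpha}(x,w)=\sum_{i\,:\,\alpha N_{i}\in\Z}\chi\bigl(E_{i}^{\circ}\cap\nu^{-1}(x,w)\bigr).
\]
Such sums appear in the formula of Van Proeyen and Veys \cite{VV} for the zeta function of the Verdier monodromy. The next theorem extends Barlet's theorem to mappings.

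\begin{theorem}\label{criterion}
Let $V\subset U$ be a relatively compact open set and let $\alpha\in\mathbb{Q}\smallsetminus\Z$. Some $Z_{\Phi}(s,\f)$ with $\Phi\in C_{0}^{\infty}(V)$ has a pole in $-\alpha+\Z$ if and only if $\epsilon_{\alpha}$ is not identically zero on $V\times\PP^{l-1}(\C)$.
\end{theorem}

\begin{proof}
Put $\Omega=V\times(\C^{l}\smallsetminus\{0\})$.

\smallskip\noindent\textbf{Step 1.} We show that $|\f|_{\C}^{s}$ has a pole in $-\alpha+\Z$ on $V$ if and only if $|g|^{2s}$ has one on $\Omega$.

Let $\rho\geq0$ be a non-zero test function on $(0,\infty)$. By \eqref{sphere},
\begin{equation}\label{product}
\int|g|^{2s}\,\Phi(x)\rho(\Vert y\Vert^{2})\,|dx\,dy|=C\,\gamma(s)\,Z_{\Phi}(s,\f)\int_{0}^{\infty}t^{s+l-1}\rho(t)\,dt .
\end{equation}
The last factor is entire and positive on $\R$, and $\gamma$ has no zeros. This gives one implication.

For the other, note that the functions $\Phi(x)\rho(\Vert y\Vert^{2})y^{a}\overline{y}^{b}$ span a dense subspace of $C_{0}^{\infty}(\Omega)$. Only those with $|a|=|b|$ pair non-trivially with $|g|^{2s}$. Let $k=|a|=|b|$. Replace $s$ by $s+k$ in \eqref{sphere} and apply $\partial_{w}^{a}\partial_{\overline{w}}^{b}$. For $\re(s)$ large this gives
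\[
\bigl((s+1)\cdots(s+k)\bigr)^{2}\int y^{a}\overline{y}^{b}\,|y\cdot w|^{2s}\,d\mu(y)=\gamma(s+k)\,P(s,w,\overline{w})\,\Vert w\Vert^{2(s-k)},
\]
with $P$ a polynomial. So the pairing is a finite sum of functions $Z_{\Phi^{\prime}}(s-k,\f)$, with coefficients that are holomorphic outside $\Z$. If these have no pole in $-\alpha+\Z$, then neither does $|g|^{2s}$.

\smallskip\noindent\textbf{Step 2.} We use three classical facts on one holomorphic function. First, $|g|^{2s}$ has a pole in $-\alpha+\Z$ if and only if $e^{-2\pi i\alpha}$ is an eigenvalue of the Milnor monodromy of $g$ at some point \cite{Ba}, \cite{Ka}, \cite{Ma}. Second, every such eigenvalue is a zero or a pole of the monodromy zeta function at some arbitrarily close point \cite[Lemma 4.6]{De}. Third, given an embedded resolution, the order of $e^{-2\pi i\alpha}$ in the monodromy zeta function at a point is, up to sign, the sum of the Euler characteristics of the parts lying over that point of the open strata of those components whose multiplicity $N$ satisfies $\alpha N\in\Z$ \cite{AC}.

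The map $h\times\mathrm{id}$ is an embedded resolution of $g$ over $\Omega$. Indeed $g$ pulls back to the product of a monomial and $y\cdot\widetilde{\f}$, and the last factor is a submersion in $y$. Its zero set has multiplicity one, so it does not contribute when $\alpha\notin\Z$. Hence the order in question at $(x,y)$ is, up to sign,
\[
\check{\epsilon}_{\alpha}(x,[y])=\int_{\{w\,:\,y\cdot w\neq0\}}\epsilon_{\alpha}(x,w)\,d\chi(w).
\]

\smallskip\noindent\textbf{Step 3.} It remains to see that $\check{\epsilon}_{\alpha}\equiv0$ implies $\epsilon_{\alpha}\equiv0$. The set of $[y]$ with $y\cdot w\neq0$ and $y\cdot w_{0}\neq0$ is $\C^{l-1}$ if $w=w_{0}$, and $\C^{\times}\times\C^{l-2}$ otherwise. Its Euler characteristic is $1$ or $0$ accordingly. By Fubini's theorem for constructible functions, $\epsilon_{\alpha}(x,w_{0})$ is the integral of $\check{\epsilon}_{\alpha}(x,\cdot)$ over $\{[y]:y\cdot w_{0}\neq0\}$.
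\end{proof}

\subsection{Bernstein--Sato polynomials}

Let the $f_{i}$ be polynomials. Let $b_{\f}(s)$ be the Bernstein--Sato polynomial of the ideal $\mathcal{I}_{\f}$ on some Zariski neighborhood of $p$, in the sense of Budur, Musta\c{t}\u{a} and Saito \cite{BMS}. We use it only through the equality $b_{g}(s)=(s+1)\,b_{\f}(s)$, proved in \cite{Mu}.

\begin{corollary}\label{bfunction}
Put $\beta=\deg b_{\f}$. Then $D_{p}(\f)\leq\beta$. Consequently,

\noindent(1) $\Vert\f(x)\Vert\geq c\,\dist(x,Y)^{\beta}$ near $p$;

\noindent(2) if the subscheme defined by $\mathcal{I}_{\f}$ has codimension $r$ at $p$, then its Hilbert--Samuel multiplicity at $p$ is at most $\beta^{r}$.
\end{corollary}

\begin{proof}
Iterating Bernstein's equation expresses $b_{g}(s)\cdots b_{g}(s+k-1)\,|g|^{2s}$ through derivatives of $g^{k}|g|^{2s}$, which is holomorphic for $\re(s)>-k/2$. So the order of $|g|^{2s}$ at $s_{0}$ is at most the number of roots of $b_{g}$ in $s_{0}+\Z$, counted with multiplicity.

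If $s_{0}\notin\Z$, then \eqref{product} bounds $m_{V}(s_{0})$ by the number of roots of $b_{\f}$ in $s_{0}+\Z$. If $s_{0}\leq-l$ is an integer, we use \eqref{product} with $\rho\in C_{0}^{\infty}(\R)$ equal to $e^{-t}$ near $0$. The last factor then has a simple pole at $s_{0}$, which accounts for the extra root $-1$ of $b_{g}$, and we get the same bound. Adding over the classes modulo $\Z$ gives $D_{p}(\f)\leq\beta$. Now (1) follows from Theorem \ref{main}.

For (2), let $L$ be an $r$-dimensional affine subspace through $p$ that meets the tangent cone of $Y$ only at $p$. By (1), $\Vert\f(x)\Vert\geq c\Vert x-p\Vert^{\beta}$ on $L$ near $p$. So the integral closure of $\mathcal{I}_{\f}\mathcal{O}_{L,p}$ contains the $\beta$-th power of the maximal ideal, and the multiplicity of this ideal is at most $\beta^{r}$.

Choose $r$ general linear combinations of the $f_{i}$. They generate a reduction of $\mathcal{I}_{\f}\mathcal{O}_{L,p}$. Hence they define near $p$ a complete intersection $Y^{\prime}$ of codimension $r$ such that $Y^{\prime}\cap L$ has length at most $\beta^{r}$. This length bounds the multiplicity of $Y^{\prime}$ at $p$. Our subscheme is contained in $Y^{\prime}$ and has the same dimension at $p$, so its multiplicity is no larger.
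\end{proof}

\end{document}
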